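\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\arr}{\mathcal{A}}
\newcommand{\defn}[1]{\textsl{#1}}

\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On Small Bichromatic Faces in Pseudoline Arrangements, without Sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alves Radtke, Keszegh and Lauff proved that a simple arrangement of at least three red and blue pseudolines, with both colors present, has a two-colored triangle or a red-red-blue-blue quadrangle. Their proof rests on two sweeping lemmas. We give a proof by one extremal choice, which needs neither lemma and also applies to non-simple arrangements.

We also give short proofs of their two theorems on the independence numbers of face and triangle hypergraphs, in sharper form. For faces, the maximum $\lceil \frac23 n-1\rceil$ is attained by straight lines for every $n$. For triangles, the maximum is $n-\log_2 n+O(\log\log n)$.
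\end{abstract}

\section{Introduction}

A \defn{pseudoline} is a simple curve in the Euclidean plane that goes to infinity in both directions. Finitely many pseudolines form an \defn{arrangement} if any two have exactly one common point and cross there. The arrangement is \defn{simple} if no point lies on three of them, and \defn{non-trivial} if no point lies on all of them. The regions into which it divides the plane are its \defn{faces}. Bounded faces with three and four sides are \defn{triangles} and \defn{quadrangles}.

In a \defn{bicolored} arrangement each pseudoline is red or blue, and both colors occur. A face is \defn{bichromatic} if it has sides of both colors. The following problem goes back to Bj\"orner, Las Vergnas, Sturmfels, White and Ziegler.

\begin{conj}[{\cite[p.~280]{om}}]\label{conj}
If a simple arrangement of at least three pseudolines is bicolored, then one of its triangles is bichromatic.
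\end{conj}

For straight lines, one finds such a triangle by translating one color class until the arrangement first changes. Felsner, Pilz and Schnider \cite{approaching} extended this argument to approaching pseudolines. The conjecture is also known for at most five red pseudolines and for block colorings, see \cite{akl}. For arbitrary arrangements and colorings, Alves Radtke, Keszegh and Lauff \cite{akl} showed that there is a bichromatic triangle or quadrangle. The main purpose of this note is a simpler proof of that theorem.

\subsection{Preliminaries}

A \defn{segment} is the part of a pseudoline between two distinct points. A \defn{polygon} of an arrangement $\arr$ is the closure of a bounded face of a subarrangement of $\arr$. Its boundary consists of at least three segments, its \defn{sides}, which lie on distinct pseudolines.

A pseudoline \defn{cuts} a region if it meets its interior. In particular, a pseudoline that crosses a side of a polygon at an inner point cuts the polygon. A polygon is an intersection of halfplanes bounded by pseudolines, and two pseudolines cross only once. So a pseudoline that cuts a polygon meets it in a single segment, a \defn{chord}, which splits it into two polygons. A polygon that is not cut is the closure of a face of $\arr$. These are the only facts needed for the main theorem.

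\subsection{The result about bichromatic faces}

\begin{theorem}\label{thm:main}
Every non-trivial bicolored arrangement has a bichromatic triangle, or a quadrangle whose sides are red, red, blue, blue in this cyclic order.
\end{theorem}

For simple arrangements this is \cite[Theorem~4 and Remark~1]{akl}. The proof given there has three stages. The sweeping lemma for pseudolines \cite{sweeps} provides a red-red-blue region that no red pseudoline cuts. This region is shrunk until no blue pseudoline crosses both red sides. Finally, the red sides are merged into one curve, and the sweeping lemma for lenses \cite{flip} is applied. The latter lemma is in turn proved by showing that a directed graph on the crossings is acyclic.

Our proof replaces the three stages and both lemmas by a single step. We define a class of polygons, symmetric in the two colors, whose minimal members are faces. The idea of treating two red sides as one curve comes from \cite{akl}. Shrinking a region along a curve that cuts it is a classical method. It is used to prove Levi's theorem that every pseudoline borders a triangle \cite{levi}, Steinitz's lemma on lenses \cite[Section~13.1]{grunbaum}, and the Motzkin--Rabin theorem (see \cite{ps}). What we add is the choice of the class.

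\subsection{Face and triangle hypergraphs}

The remaining two results are independent of Theorem~\ref{thm:main} and concern simple arrangements. The \defn{face hypergraph} $H_{face}(\arr)$ has the pseudolines of $\arr$ as vertices. Each face, bounded or not, contributes the set of pseudolines carrying its sides as a hyperedge. Keeping only the faces with three sides gives the \defn{triangle hypergraph} $H_{triangle}(\arr)$. A vertex set is \defn{independent} if it contains no hyperedge, and $\alpha$ denotes the largest size of such a set.

Bose et al.\ \cite{bose} proved $\alpha(H_{face}(\arr))<\frac23 n$, where $n=|\arr|$. By \cite[Theorem~6]{akl}, the resulting integer bound is attained by pseudolines for all $n$, and by lines for $n\not\equiv 2 \pmod 3$. The remaining case for lines was left open there.

\begin{theorem}\label{thm:face}
For every $n\ge1$, both for lines and for pseudolines,
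\[\max_{|\arr|=n}\alpha(H_{face}(\arr))=\left\lceil \tfrac23 n-1\right\rceil .\]
\end{theorem}

We use the regular polygon construction of \cite{akl}. The new step is to view it in the projective plane and send one of its own lines to infinity. This closes the gap and makes a separate construction for pseudolines unnecessary.

For the triangle hypergraph, the maximum is $n-\Theta(\log n)$ by \cite[Theorem~7]{akl}. We determine the constant. All logarithms have base $2$.

\begin{theorem}\label{thm:triangle}
For every $n\ge 6$, both for lines and for pseudolines,
\[n-\lceil\log n\rceil-1\le \max_{|\arr|=n}\alpha(H_{triangle}(\arr))\le n-\log n+\log\log n+2 .\]
\end{theorem}

The lower bound comes from a closed-form variant of the doubling construction in \cite{akl}. For the upper bound, we replace the Erd\H{o}s--Szekeres theorem used there by the standard argument for the chromatic number of the shift graphs of Erd\H{o}s and Hajnal.

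\section{Proofs}

\begin{definition}
A segment is \defn{clean} if no pseudoline of its own color crosses it at an inner point. A \defn{hook} is a path consisting either of one segment, or of two segments of the same color at least one of which is clean. A polygon is \defn{good} if its red sides form a hook and its blue sides form a hook.
\end{definition}

Note that the part of a hook between two distinct points is again a hook.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
  \fill[black!12] (0.7,-0.42)--(3,-0.6)--(2,-1.2)--cycle;
  \draw[red,thick] (0,0)--(2,1.8);
  \draw[red,line width=2.2pt] (2,1.8)--(4,0);
  \draw[blue,thick] (0,0)--(2,-1.2)--(4,0);
  \draw[red,thick] (0.7,-0.42)--(3,-0.6);
  \node[left] at (0,0) {$p$};
  \node[above] at (2,1.8) {$q$};
  \node[below,blue] at (2,-1.2) {$B$};
\end{scope}
\begin{scope}[xshift=6.5cm]
  \fill[black!12] (0,0)--(1,0.9)--(3,-0.6)--(2,-1.2)--cycle;
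  \draw[red,thick] (0,0)--(2,1.8);
  \draw[red,line width=2.2pt] (2,1.8)--(4,0);
  \draw[red,line width=2.2pt] (0,0)--(1,0.9);
  \draw[blue,thick] (0,0)--(2,-1.2)--(4,0);
  \draw[red,thick] (1,0.9)--(3,-0.6);
  \node[left] at (0,0) {$p$};
  \node[above] at (2,1.8) {$q$};
  \node[above left] at (1,0.9) {$x$};
  \node[below right] at (3,-0.6) {$y$};
  \node[below,blue] at (2,-1.2) {$B$};
\end{scope}
\end{tikzpicture}
\caption{A red chord splits off a smaller good polygon. Bold red segments are clean.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A good polygon has one or two sides of each color, and sides of the same color are adjacent. So it suffices to find a good polygon that is not cut.

Good polygons exist. Let a red pseudoline $r$ and a blue pseudoline $b$ cross at $v$. Some pseudoline avoids $v$, and by symmetry we may assume that it is red. Walk along $r$ from $v$ towards it, and let $r'$ be a red pseudoline that we meet first after leaving $v$. The polygon bounded by $b$, $r$ and $r'$ is good, because its side on $r$ is clean.

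Let $P$ be a good polygon that is minimal under inclusion, and suppose that it is cut. By symmetry we may assume that it has a red chord. Let $B$ be the blue hook of $P$. The red hook consists of a side $pq$, where $p$ is an end of $B$, possibly followed by a clean side. No red chord ends at an inner point of that clean side, so all ends of red chords lie on $B\cup pq$. There are two cases, see Figure~\ref{fig}.

\begin{itemize}
\item No red chord ends on $pq\setminus\{p\}$. Take any red chord. Both its ends lie on $B$, so together with the part of $B$ between them it bounds a good polygon.

\item Otherwise, take a red chord $xy$ with $x\in pq\setminus\{p\}$ as close to $p$ along $pq$ as possible. Then $px$ is clean, so $px$ and $xy$ form a red hook. Two pseudolines meet only once, so $y\notin pq$, and hence $y\in B$. The red hook and the part of $B$ between $p$ and $y$ bound a good polygon.
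\end{itemize}

In both cases the new good polygon is one of the two parts into which the chord splits $P$. This contradicts the minimality of $P$.
\end{proof}

In the next two proofs we color a set of pseudolines blue and all others red. The faces of $\arr$ with only blue sides are exactly the uncut faces of the blue subarrangement. So the blue set is independent in $H_{face}(\arr)$ if and only if every face of the blue subarrangement is cut by a red pseudoline. The same holds for $H_{triangle}(\arr)$ and faces with three sides.

\begin{proof}[Proof of Theorem~\ref{thm:face}]
The upper bound is the count from \cite{bose}. An independent set of $s$ blue pseudolines has $s(s+1)/2+1$ faces, and each red pseudoline cuts $s+1$ of them. Hence $n-s>s/2$, that is, $s\le\lceil\frac23n-1\rceil$.

For the lower bound, let $k\ge1$ and work in the projective plane. For real $a$, let $t_a$ be the tangent to the unit circle at the point of angle $\pi a/k$. The blue lines are $t_0,\dots,t_{2k-1}$. No three of them are concurrent. Every point outside the open unit disk has homogeneous coordinates of the form
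\[
p(a,b)=\Big[\cos\frac{\pi(a+b)}{2k}:\sin\frac{\pi(a+b)}{2k}:\cos\frac{\pi(a-b)}{2k}\Big],
\]
and the only tangents through $p(a,b)$ are $t_a$ and $t_b$. The red lines are the $k$ lines through the origin at the angles $\pi(2j+\frac12)/(2k)$, for $0\le j<k$. Thus $p(a,b)$ lies on a red line whenever $a+b\in 2\mathbb Z+\frac12$.

The blue face containing the open disk is cut. Every other blue face contains a point $p(a,b)$ with $i<a<i+1$ and $j<b<j+1$ for some integers $i,j$. As $a$ and $b$ vary in these intervals, $p(a,b)$ meets no blue line, so it stays in the face. Meanwhile $a+b$ takes all values in $(i+j,i+j+2)$, and one of them lies in $2\mathbb Z+\frac12$. Hence every blue face is cut.

Perturb the red lines so that this remains true and no three of the $3k$ lines are concurrent. Now make $t_0$ the line at infinity. We obtain a simple Euclidean arrangement of $3k-1$ lines with $2k-1$ independent blue lines. Adding a generic red line gives $2k-1$ out of $3k$, and deleting a blue line instead gives $2k-2$ out of $3k-2$. All three values equal $\lceil\frac23n-1\rceil$.
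\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
For the lower bound, let $m=\lceil\log n\rceil$. The red lines are the $m+1$ vertical lines $x=2\cdot4^t$, for $0\le t\le m$. The blue lines are any $n-m-1\ge2$ of the $2^m$ lines
\[
\ell_S:\quad y=\sum_{i\in S}(4^ix-16^i),\qquad S\subseteq\{1,\dots,m\}.
\]
For $S\ne T$, let $t$ be the largest element of the symmetric difference of $S$ and $T$. Bounding the lower terms by geometric series, we see that $\ell_S$ and $\ell_T$ cross at
\[
x=\frac{16^t(1+\varepsilon)}{4^t(1+\delta)}\qquad\text{with } |\varepsilon|<\tfrac1{15},\ |\delta|<\tfrac13 .
\]
So the crossing lies in the strip $2\cdot4^{t-1}<x<2\cdot4^t$. No element belongs to all three pairwise symmetric differences of three sets. Hence the crossings of three blue lines never all lie in one strip. It follows that the blue arrangement is simple and that its bounded triangles are cut. Its unbounded faces are cut too, since a blue ray starting at a blue-blue crossing crosses the leftmost or the rightmost red line. A small perturbation of the red lines makes the whole arrangement simple.

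For the upper bound, take an independent set of $s$ blue pseudolines and let $r=n-s$. The polygon bounded by any three blue pseudolines contains a triangle of the blue subarrangement, because a blue chord of such a polygon splits off a smaller one with three sides. So this polygon is cut by a red pseudoline. In particular, $r\ge1$.

The $2s$ ends of the blue pseudolines lie in the $2r$ unbounded faces of the red subarrangement, and the two ends of each lie in different faces. Hence some red face $F$ contains ends of $u\ge s/r$ blue pseudolines. Direct these away from $F$. Any red pseudoline separates their initial ends from their final ends, so the initial ends are consecutive in the cyclic order of the $2u$ ends. Number these pseudolines $1,\dots,u$ in this order.

The \defn{level} of a point is the number of red pseudolines separating it from $F$. Along each of our $u$ pseudolines, the level increases by one at each red crossing and is otherwise constant. For $i<j$, let $\lambda_{ij}\in\{0,\dots,r\}$ be the level of the crossing $ij$ of the pseudolines $i$ and $j$. Three pseudolines $i<j<k$ pass through their crossings in accordance with the order $ij,ik,jk$ or with its reverse, these being the two wiring diagrams on three wires. So $\lambda_{ik}$ lies weakly between $\lambda_{ij}$ and $\lambda_{jk}$. If $\lambda_{ij}=\lambda_{jk}$, then all three levels agree, and no red pseudoline crosses a side of the polygon bounded by $i,j,k$. This is impossible, so $\lambda_{ij}\ne\lambda_{jk}$.

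Let $L_i=\{\lambda_{ij}:j>i\}$. For $i<j$ we have $\lambda_{ij}\in L_i\setminus L_j$, so $L_1,\dots,L_u$ are distinct subsets of $\{0,\dots,r\}$. Therefore $s/r\le 2^{r+1}$ and $n=r+s\le r2^{r+2}$. If $r\le\log n$, this gives $r\ge\log n-\log\log n-2$. If $r>\log n$, that inequality holds trivially.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} is local: it shows that every good polygon contains a bichromatic triangle or a red-red-blue-blue quadrangle of the arrangement. It does not settle Conjecture~\ref{conj}. When $B$ has two sides, the second case can turn a polygon with three sides into one with four, and that polygon may already be a face.

The bounds in Theorem~\ref{thm:triangle} differ by $\log\log n+O(1)$. The loss in our upper bound comes from keeping only the pseudolines with an end in one red face. We do not know whether it can be avoided.

\end{document}
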